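\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Concurrent normals of closed curves in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Panina and Siersma proved that a generic smooth closed curve in $\R^3$
whose torsion has constant sign has six normals through one point, and
eight if it is knotted. For generic polygons they obtained eight and ten.
They asked whether the condition on the torsion can be removed, and whether
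the polygonal bounds are exact when there are more than four edges.
We answer both questions. There is an open set of smooth curves with at
most four concurrent normals, and an open set of trefoils with at most six.
A generic curve of any other nontrivial knot type has eight.
The least number for the $(p,q)$ torus knot, $2\le p<q$, is $2\min(2p,q)$.
The bound eight is exact for polygons with any number $m\ge4$ of edges,
and the bound ten is exact for knotted polygons with any number $m\ge 6$
of edges.
\end{abstract}

\maketitle

\section{Introduction}

A normal from a point $y$ to a closed curve is a segment joining $y$ to a
critical point of the distance from $y$. We are interested in how many
normals can be made to pass through one point. The corresponding question
for convex bodies is an old one. It was conjectured that a convex body in
$\R^n$ has an interior point on $2n$ normals; see E.~Heil~\cite{Heil} for
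$n=3$ and J.~Pardon~\cite{Pardon} for $n=4$. Convex polytopes have been
studied by I.~Nasonov, G.~Panina and D.~Siersma~\cite{NPS,NP}.

Panina and Siersma~\cite{PS} took up the case of closed curves in $\R^3$.
The focal surface of a curve divides space into regions on which the number
of normals is constant, and this number changes by two across a sheet of
the surface. They showed that the focal surface of a generic curve must
intersect itself if the torsion has constant sign. Such a curve therefore
has six concurrent normals, and eight if it is knotted. For a generic
non-planar polygon they found eight concurrent normals, and ten if it is
knotted. They then asked two questions. Do the bounds six and eight hold
for all generic smooth curves? Are the polygonal bounds exact for polygons
with more than four edges?

We will see that neither smooth bound survives the removal of the torsion
condition. A suitable perturbation of a plane ellipse has at most four
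normals through any point, and a trefoil on a thin torus has at most six.
Both properties persist under small changes of the curve, so no genericity
assumption can exclude them. The same argument gives the exact minimum for
closed curves in $\R^n$ and, together with a theorem of
N.~Kuiper~\cite{Kuiper}, for every torus knot. This is done in
Section~\ref{sec:few}.

In Section~\ref{sec:knots} we show that the trefoil is the only exception
to the bound for knots. Here we rely on the work of C.~B.~Jeon and
G.~T.~Jin~\cite{JJ1,JJ2} on knots of superbridge index three, and on the
quadrisecant formula of R.~Budney, J.~Conant, K.~Scannell and
D.~Sinha~\cite{BCSS}.

The second question has a positive answer, for every number of edges and
for both bounds. In Section~\ref{sec:poly} we construct polygons whose
vertices lie at widely separated distances from the origin. Counting their
normals reduces to counting the sign changes of an affine function on a
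fixed plane configuration.

\section{Notation and background material}
\label{sec:notation}

Let $\T=\R/2\pi\mathbb{Z}$. A closed curve is a $C^\infty$ embedding
$\gamma=(\gamma_1,\dots,\gamma_n):\T\to\R^n$. For $y\in\R^n$,
$\xi=(\xi_0,\dots,\xi_n)\in\R^{n+1}$ and a smooth function $g$ on $\T$,
we write
\[
\begin{array}{rll}
D_y(t)&=&|\gamma(t)-y|^2\\
N(\gamma,y)&=&\#\{t\in\T: D_y'(t)=0\}\\
\N(\gamma)&=&\sup_y N(\gamma,y)\\
F_\xi(t)&=&\xi_0|\gamma(t)|^2+\xi_1\gamma_1(t)+\dots+\xi_n\gamma_n(t)\\
Z(g)&=&\text{the number of zeros of $g$, counted with multiplicity.}
\end{array}
\]

\begin{enumerate}
\item
Up to an additive constant, $D_y$ is $F_\xi$ with $\xi=(1,-2y)$.
Conversely, if $\xi_0\ne0$, then $F_\xi$ is $\xi_0D_y$ plus a constant for
some $y$. If $\xi_0=0$, then $F_\xi$ is a height function. The intersection
of the curve with a sphere or a hyperplane is a level set of some $F_\xi$.
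\item
A nonzero trigonometric polynomial $g$ of degree at most $k$ has
$Z(g)\le 2k$.
\item
In~\cite{PS} only local extrema of $D_y$ count as normals. Our upper bounds
hold for all critical points and our lower bounds produce local extrema,
so the results hold with either convention.
\item
The space of closed curves has the $C^\infty$ topology. A non-empty open
set contains real analytic curves, and it contains generic curves in any
of the usual senses.
\end{enumerate}

\subsection{Results from knot theory}
Let $K$ be a knot type. We do not distinguish $K$ from its mirror image.
Its bridge number, braid index and superbridge index are denoted $b(K)$,
$\beta(K)$ and $s(K)$. Recall that $s(K)$ is the least $s$ for which there
is a curve of type $K$ on which every height function has at most $s$ local
maxima. The coefficient of $z^2$ in the Conway polynomial is denoted
$c_2(K)$, and $T(p,q)$ is the $(p,q)$ torus knot. We put
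\[
\nu(K)=\min\{\N(\gamma):\gamma\text{ is real analytic and of type }K\}.
\]

\begin{theorem}[Kuiper~\cite{Kuiper}]
\label{thm:kuiper}
If $K$ is nontrivial, then $s(K)>b(K)\ge2$. If $2\le p<q$ are coprime,
then $s(T(p,q))=\min(2p,q)$.
\end{theorem}

\begin{theorem}[Jeon and Jin~\cite{JJ1,JJ2}]
\label{thm:jj}
Every knot with $s(K)=3$ is one of
\[
3_1,\ 4_1,\ 5_2,\ 6_1,\ 6_2,\ 6_3,\ 7_2,\ 7_3,\ 7_4,\ 8_4,\ 8_7,\ 8_9 .
\]
\end{theorem}

\noindent
By the tables in~\cite{Rolfsen}, the values of $c_2$ for these knots are
\[
1,\ -1,\ 2,\ -2,\ -1,\ 1,\ 3,\ 5,\ 4,\ -3,\ 2,\ -2 .
\]
We only need that none of them is zero.

A long knot is an embedded copy of $\R$ in $\R^3$ that coincides with a
line outside a compact interval. Number four collinear points of a long
knot $1,2,3,4$ in their order along the knot. They form an
\emph{alternating quadrisecant} if their order along their common line is
$3,1,4,2$.

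\begin{theorem}[Budney, Conant, Scannell and Sinha~\cite{BCSS}]
\label{thm:bcss}
The alternating quadrisecants of a generic long knot, counted with signs,
add up to $c_2$. In particular, a long knot with $c_2\ne0$ has arbitrarily
$C^1$-small perturbations, supported in a fixed compact interval, that have
an alternating quadrisecant.
\end{theorem}

\section{Smooth curves with few concurrent normals}
\label{sec:few}

We first record two elementary facts, one for upper bounds and one for
lower bounds.

\begin{lemma}
\label{lem:stable}
Let $g_0,\dots,g_n$ be smooth functions on $\T$ such that
$Z(\sum\xi_ig_i)\le k$ for every $\xi\ne0$. Then the same is true for all
smooth functions sufficiently close to $g_0,\dots,g_n$ in $C^k$.
\end{lemma}
\begin{proof}
Suppose not. Normalizing the coefficients and passing to a subsequence,
we obtain functions $G_j$ with $Z(G_j)\ge k+1$ that converge in $C^k$ to
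$G=\sum\xi_ig_i$, where $|\xi|=1$. Select $k+1$ zeros of each $G_j$,
repeated according to multiplicity. We may assume that they converge.
If $r$ of them converge to $t$, then by Rolle's theorem each of
$G_j,G_j',\dots,G_j^{(r-1)}$ has a zero tending to $t$. Hence $G$ vanishes
at $t$ to order at least $r$. This gives $Z(G)\ge k+1$, a contradiction.
\end{proof}

\begin{definition}
A smooth map $\gamma:\T\to\R^n$, not necessarily an embedding, has
\emph{order at most $k$} if $Z(F_\xi')\le k$ for every $\xi\ne0$.
\end{definition}

\noindent
A curve of order at most $k$ satisfies $\N(\gamma)\le k$ and lies in no
hyperplane. By Lemma~\ref{lem:stable}, the maps of order at most $k$ form
an open set.

\begin{lemma}
\label{lem:lower}
Suppose that some $F_\xi'$ takes nonzero values of alternating sign at
$2k$ points in cyclic order. Then there is a point $y$ such that $D_y$ has
at least $2k$ local extrema, for $\gamma$ and for every curve sufficiently
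close to $\gamma$.
\end{lemma}
\begin{proof}
The $2k$ strict inequalities survive a small change of $\xi$, so we may
assume that $\xi_0\ne0$. They then hold for $D_y'$ or $-D_y'$, for a
suitable $y$, and they survive a small change of $\gamma$. There is a local
extremum of $D_y$ between any two consecutive points.
\end{proof}

\noindent
The lemma applies in particular when $\gamma$ is real analytic and some
non-constant $F_\xi$ has $k$ local maxima. Taking height functions, we get
\begin{equation}
\label{eq:sb}
\nu(K)\ge 2s(K)
\end{equation}
for every nontrivial $K$.

\begin{theorem}
\label{thm:rn}
Let $n\ge2$ and $k=\lfloor n/2\rfloor+1$. Every closed curve in $\R^n$ that
lies in no hyperplane has $\N(\gamma)\ge2k$. Equality holds on a non-empty
open set of curves.
\end{theorem}
\begin{proof}
If $\gamma$ lies on a sphere, then the center is on infinitely many
normals. Otherwise the $n+2$ functions
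$1,|\gamma|^2,\gamma_1,\dots,\gamma_n$ are linearly independent. Hence
there are $n+2$ points at which a combination of them can be given
arbitrary values. Since $2k\le n+2$, we may prescribe the values $1$ and
$-1$ alternately at $2k$ of these points. The lower bound follows from the
mean value theorem and Lemma~\ref{lem:lower}.

For the second claim, let $\varphi_3,\dots,\varphi_n$ be the first $n-2$ of
the functions
\[
\sin2t,\ \cos3t,\ \sin3t,\ \cos 4t,\ \sin 4t,\ \dots
\]
They have degree at most $k$, since $n-2\le2k-3$. Put
\[
\gamma(t)=(2\cos t,\ \sin t,\ \epsilon\varphi_3(t),\ \dots,\
\epsilon\varphi_n(t)).
\]
This is an embedding, and
$|\gamma|^2=\frac52+\frac32\cos2t+\epsilon^2\sum\varphi_i^2$.
For $\epsilon>0$, the functions $F_\xi'$ with $\xi\neq0$ are the nontrivial
combinations of the derivatives of
\[
\tfrac32\cos2t+\epsilon^2\textstyle\sum\varphi_i^2,\quad \cos t,\quad
\sin t,\quad \varphi_3,\ \dots,\ \varphi_n .
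\]
At $\epsilon=0$ these derivatives are linearly independent trigonometric
polynomials of degree at most $k$. By Lemma~\ref{lem:stable}, $\gamma$ has
order at most $2k$ when $\epsilon$ is small. So do all nearby curves.
\end{proof}

\begin{example}
\label{ex:ellipse}
$c(t)=(2\cos t,\ \sin t,\ \epsilon\sin2t)$

For small $\epsilon>0$ this curve has order at most four. Thus no curve in
some neighborhood of $c$ has more than four concurrent normals, and the
bound six fails for generic curves in $\R^3$.
\end{example}

We now turn to knots. The second part of the next proof adapts the
construction by which Kuiper~\cite{Kuiper} showed that $s(K)\le2\beta(K)$.

\begin{theorem}
\label{thm:upper}
\leavevmode
\begin{enumerate}
\item
Let $2\le p<q$ be coprime. There is a non-empty open set of curves of type
$T(p,q)$ with $\N(\gamma)\le2q$.
\item
For every knot type $K$ there is a non-empty open set of curves of type $K$
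with $\N(\gamma)\le4\beta(K)$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $0<\epsilon<1$, the curve
\[
\gamma(t)=\bigl((1+\epsilon\cos qt)\cos pt,\ (1+\epsilon\cos qt)\sin pt,\
\epsilon\sin qt\bigr)
\]
has type $T(p,q)$, and $|\gamma|^2=1+\epsilon^2+2\epsilon\cos qt$.
The functions $F_\xi'$ with $\xi\ne0$ are therefore the nontrivial
combinations of the derivatives of
\[
\cos qt,\quad \sin qt,\quad (1+\epsilon\cos qt)\cos pt,\quad
(1+\epsilon\cos qt)\sin pt .
\]
At $\epsilon=0$ these derivatives are linearly independent trigonometric
polynomials of degree at most $q$. By Lemma~\ref{lem:stable}, $\gamma$ has
order at most $2q$ for small $\epsilon$. This proves (1).

Let $p=\beta(K)$, and fix the curve $c$ of Example~\ref{ex:ellipse}.
The map $t\mapsto c(pt)$ has order at most $4p$. The formula
\[
\Phi(\theta,u_1,u_2)=\bigl(2(1+u_1)\cos\theta,\ (1+u_1)\sin\theta,\
\epsilon\sin2\theta+u_2\bigr),\qquad |u_1|<1,
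\]
defines an embedded open solid torus with core $c$. Letting $\epsilon\to0$
shows that it is isotopic to the standard one. Since $K$ is a closed
$p$-braid, there is a smooth map $u:\T\to\R^2$ such that
$\gamma_\delta(t)=\Phi(pt,\delta u(t))$ is a curve of type $K$ for all
small $\delta>0$. As $\delta\to0$, these curves converge in $C^\infty$ to
$c(pt)$. Hence they have order at most $4p$ for small $\delta$, and (2)
follows.
\end{proof}

\begin{corollary}
\label{cor:torus}
For every nontrivial knot type, $2s(K)\le\nu(K)\le4\beta(K)$.
If $2\le p<q$ are coprime, then
\[
\nu(T(p,q))=2\min(2p,q).
\]
\end{corollary}
\begin{proof}
Combine \eqref{eq:sb}, Theorem~\ref{thm:kuiper} and
Theorem~\ref{thm:upper}, noting that $T(p,q)$ is a closed $p$-braid.
\end{proof}

\begin{example}
\label{ex:trefoil}
$\gamma(t)=((1+\epsilon\cos3t)\cos2t,\ (1+\epsilon\cos3t)\sin2t,\
\epsilon\sin3t)$

For small $\epsilon>0$, no curve in some neighborhood of this trefoil has
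more than six concurrent normals. Thus the bound eight fails for generic
knotted curves.
\end{example}

\section{Knots with at most six concurrent normals}
\label{sec:knots}

Are there other knots like the one in Example~\ref{ex:trefoil}? We will
show that there are not. In this section, lines count as circles and planes
count as spheres.

\begin{definition}
Five distinct points of a closed curve form a \emph{pentagram} if they lie
on a circle and no two of them are neighbors both in their cyclic order on
the curve and in their cyclic order on the circle.
\end{definition}

\noindent
The passage from Theorem~\ref{thm:bcss} to such circles by an inversion is
known; see G.~Flowers~\cite{Flowers}. We include the short argument, since
we need the conclusion without any genericity assumption.

\begin{lemma}
\label{lem:pentagram}
Every closed curve in $\R^3$ whose knot type has $c_2\ne0$ contains a
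pentagram.
\end{lemma}
\begin{proof}
Let $P=\gamma(0)$. Choose curves $\gamma_j$ of the same type that converge
to $\gamma$ in $C^1$ and contain a straight segment with $P$ in its
interior. An inversion centered at $P$ takes $\gamma_j\setminus\{P\}$ to a
long knot with the same $c_2$. By Theorem~\ref{thm:bcss}, we may perturb
$\gamma_j$ away from $P$, keeping the convergence, so that this long knot
has an alternating quadrisecant. Invert again and give $P$ the number $0$.
We obtain five points in the cyclic order $0,1,2,3,4$ on $\gamma_j$ and in
the cyclic order $0,3,1,4,2$ on a circle $C_j$. They form a pentagram.

Pass to a subsequence along which the five parameter values converge.
If the limits are distinct, they give a pentagram on $\gamma$.
Suppose instead that at least two of the values tend to the same $t$.
List the corresponding points as $x_1,x_2,\dots$ in their order along a
short arc about $t$. Then $x_1$ and $x_2$ are neighbors on $\gamma_j$.

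Let $x$ be any of the other three points. We claim that
\begin{equation}
\label{eq:acute}
\langle x_1-x,\ x_2-x\rangle>0
\end{equation}
for large $j$. If the parameter of $x$ tends to $t$, then the directions of
both vectors tend to that of $-\gamma'(t)$, by the $C^1$ convergence.
Otherwise both vectors tend to the same nonzero vector, because $\gamma$ is
injective. This proves \eqref{eq:acute}.

The shorter arc of $C_j$ between $x_1$ and $x_2$ lies in the closed ball
with diameter $[x_1,x_2]$. By \eqref{eq:acute}, it contains none of the
other three points. Hence $x_1$ and $x_2$ are also neighbors on $C_j$,
a contradiction.
\end{proof}

The next lemma uses the open book picture of P.~Cromwell~\cite{Cromwell}.
It is a spherical version of the way in which Jeon and Jin~\cite{JJ1} use
the planes through a quadrisecant.

\begin{lemma}
\label{lem:book}
Let $\gamma$ be a real analytic closed curve in $\R^3$ that meets every
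sphere in at most six points. If $\gamma$ contains a pentagram, then it is
an unknot or a trefoil.
\end{lemma}
\begin{proof}
Let $C$ be the circle of the pentagram. The curve is not contained in $C$.
Considering a sphere through $C$ and one further point of the curve, we see
that $\gamma$ meets $C$ in exactly five points. They cut it into five open
arcs. Moreover, each sphere through $C$ contains at most one point of
$\gamma\setminus C$.

The circle $C$ cuts each of these spheres into two discs, which we call
pages. The pages fill $S^3\setminus C$ and are indexed by an angle
$\theta\in\T$. We have just seen that $\theta$ is injective on
$\gamma\setminus C$. It is therefore strictly monotone on each of the five
arcs, and it maps them onto pairwise disjoint open intervals
$J_1,\dots,J_5$.

Use rotation about $C$ to identify all closed pages with the closed unit
disc. The $i$th arc is the graph over $J_i$ of a path in the open disc that
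runs between two distinct boundary points. Since the disc is convex, we can
slide this path, page by page, onto the chord joining those points. Thus
the arc is unknotted in the wedge formed by the pages over $J_i$. It can be
moved within that wedge, with its ends fixed, onto the chord in a single
page. The wedges have disjoint interiors, so this can be done for all five
arcs.

Now make $C$ a round circle in a horizontal plane, and move the five
occupied pages, keeping their cyclic order, until they are nearly flat.
Seen from above, the five chords form a five-pointed star. Each side of the
star passes either over or under both of the sides that lie on the same
side of it in the vertical order of the pages. In particular, the top side
passes over at both of its crossings, so the diagram is not alternating.

A diagram on the five-pointed star is the closure of a $2$-braid
$\sigma^{e_1}\cdots\sigma^{e_5}$ with $e_i=\pm1$, and it is alternating
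when all the $e_i$ are equal. Hence $e_1+\dots+e_5$ is $\pm1$ or $\pm3$,
and the knot is an unknot or a trefoil.
\end{proof}

\begin{theorem}
\label{thm:eight}
Let $K$ be a knot type other than the unknot and the trefoil. Then every
real analytic curve of type $K$ has a point with at least eight normals.
The same holds on an open and dense set of smooth curves of type $K$.
\end{theorem}
\begin{proof}
Let $\gamma$ be real analytic and of type $K$. A knotted curve lies on no
sphere, so $F_\xi$ is non-constant for each $\xi\ne0$. It is enough to show
that some $F_\xi$ has at least four local maxima. Indeed,
Lemma~\ref{lem:lower} then applies to $\gamma$ and to all nearby curves,
and analytic curves are dense.

Suppose that every $F_\xi$ with $\xi\ne 0$ has at most three local maxima,
hence at most six local extrema. There is a local extremum between any two
consecutive points of a level set, so $\gamma$ meets every sphere in at
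most six points. Also $s(K)\le3$, and so $s(K)=3$ by
Theorem~\ref{thm:kuiper}. By Theorem~\ref{thm:jj}, $c_2(K)\ne0$.
By Lemma~\ref{lem:pentagram}, $\gamma$ contains a pentagram. Then $K$ is
the unknot or the trefoil by Lemma~\ref{lem:book}, a contradiction.
\end{proof}

\begin{remark}
This completes the answer to the first question of~\cite{PS}. Without the
torsion condition, the bound six fails for the unknot and the bound eight
fails for the trefoil. The bound eight holds for generic curves of every
other type. It is exact for $T(3,4)$ and for $T(2,q)$ with odd $q\ge5$, by
Corollary~\ref{cor:torus}. The figure-eight knot has $s=3$ and $\nu\ge8$,
so \eqref{eq:sb} can be strict.
\end{remark}

\section{Polygons with few concurrent normals}
\label{sec:poly}

For a closed polygon $\gamma$ in $\R^3$, we follow~\cite{PS} and let
$N(\gamma,y)$ be the number of local extrema of the distance from $y$.
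The squared distance is strictly convex on each edge. Hence local maxima
occur only at vertices, and $N(\gamma,y)$ is twice the number of local
maxima. A vertex $P$ is a local maximum exactly when
\begin{equation}
\label{eq:max}
\langle y-P,\ P'-P\rangle>0\quad\text{for both neighbors $P'$ of $P$.}
\end{equation}

\subsection{Lifting a plane polygon}
Let $\Pi$ be a closed polygon in $\R^2$, possibly with self-intersections.
Assign distinct integers $h(v)$, called \emph{levels}, to its vertices.
A vertex is a \emph{peak} if both of its neighbors have lower level.
Put $e(v)=(10,v)\in\R^3$, and assume that $\langle e(v),e(w)\rangle>0$ for
all vertices $v$ and $w$.

An \emph{$(R,\rho)$-lift} of $\Pi$ is a polygon in $\R^3$ with vertices
$P_v=R^{h(v)}e'(v)$, joined in the same cyclic order, where
$|e'(v)-e(v)|<\rho$. For fixed $R$ and $\rho$, these lifts form an open set
of polygons.

\begin{lemma}
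\label{lem:limit}
Let $\M$ be a set of vertices of $\Pi$, not all of them peaks. Let $h^*$ be
the largest level of a vertex in $\M$ that is not a peak. Suppose that
there are $(R_j,\rho_j)$-lifts, with $R_j\to\infty$ and $\rho_j\to0$, and
points $y_j$ such that $P_v$ is a local maximum of the distance from $y_j$
for every $v\in\M$. Then there is an affine function $\ell\not\equiv0$ on
$\R^2$ such that, for each $v\in\M$,
\begin{enumerate}
\item[(i)] $\ell(w)\ge0$ for every neighbor $w$ of $v$ with $h(w)>h(v)$;
\item[(ii)] $\ell(v)\le0$ if $h(v)<h^*$ and $v$ has a neighbor of lower
level.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v\in\M$ have a higher neighbor $w$. Then
$(P_w-P_v)/R_j^{h(w)}\to e(w)$, and \eqref{eq:max} gives
\begin{equation}
\label{eq:higher}
\langle y_j,\ e(w)+o(1)\rangle>
R_j^{h(v)}\bigl(\langle e(v),e(w)\rangle+o(1)\bigr).
\end{equation}
The right side is positive for large $j$. Taking $h(v)=h^*$, we see that
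$|y_j|\ge cR_j^{h^*}$ for some $c>0$. Pass to a subsequence such that
$y_j/|y_j|\to\eta$, and put $\ell(z)=\langle\eta,(10,z)\rangle$.
Then (i) follows from \eqref{eq:higher}.

If $v\in\M$ has a lower neighbor $w$, then
$(P_w-P_v)/R_j^{h(v)}\to-e(v)$, and \eqref{eq:max} gives
$\langle y_j,e(v)+o(1)\rangle\le CR_j^{h(v)}$. When $h(v)<h^*$, dividing
by $|y_j|$ gives (ii).
\end{proof}

\noindent
There are only finitely many sets $\M$. So if no set $\M$ of $k+1\ge3$
vertices containing a non-peak admits such a function $\ell$, and $\Pi$ has
at most $k$ peaks, then all $(R,\rho)$-lifts with $R$ large and $\rho$
small satisfy $\N\le2k$.

Both of our constructions use the points
\[
z_0=(0,-1),\quad X=(0,0),\quad A=(6,0),\quad V=(1,-5),\quad Y=(1,1),\quad
B=(2,-1),
\]
and a short chain on a parabola. Given $r\ge0$, put
\[
z(s)=(2s,\ s+s^2),\qquad z_k=z\bigl((r+1-k)\delta\bigr)
\quad(1\le k\le r+1).
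\]
Note that $z_{r+1}=X$. We take $\delta>0$ so small that $r\delta<1/10$
and that
\begin{equation}
\label{eq:triangle}
z_k\text{ is interior to the triangle }z_{k+1}AY\qquad(1\le k\le r).
\end{equation}
This is possible because $z'(0)=(2,1)$ is a positive combination of $A$ and
$Y$. The inner products $\langle e(v),e(w)\rangle$ are positive for all of
these points.

Let $\ell\not\equiv0$ be affine. Call an index $k\in\{1,\dots,r\}$
\emph{rising} if $\ell(z_k)\le0\le\ell(z_{k+1})$. Call the index $0$
rising if $\ell(z_1)\ge0$ and $\ell(B)\ge0$.

\begin{lemma}
\label{lem:rising}
At most two of the indices $0,1,\dots,r$ are rising.
\end{lemma}
\begin{proof}
The function $q(t)=\ell\bigl(z((r+1-t)\delta)\bigr)$ is a nonzero
polynomial of degree at most two, and $q(k)=\ell(z_k)$ for $k\ge1$.
Such a polynomial cannot alternate weakly in sign at four points: its third
divided difference is zero, so it would vanish at all four. Hence any two
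positive rising indices are consecutive, and there are at most two of them.

Suppose that $0$, $k$ and $k+1$ are all rising, where $k\ge1$. Then
$q(k+1)=0$, so $q(t)=(t-k-1)\lambda(t)$ with $\lambda$ affine and nonzero.
The inequalities $q(1)\ge0$, $q(k)\le0$ and $q(k+2)\ge0$ become
\[
\lambda(1)\le0,\qquad\lambda(k)\ge0,\qquad\lambda(k+2)\ge0 .
\]
Thus $\lambda$ has positive slope and a root in $[1,k]$. It follows that
$\ell(z(s))=\kappa(s-a)(s-b)$ with $\kappa>0$ and $a,b\in[0,1]$. Hence
\[
\ell(x_1,x_2)=\kappa\Bigl(x_2-\frac{x_1}2-(a+b)\frac{x_1}2+ab\Bigr).
\]
So $\ell(B)=\kappa(-2-a-b+ab)<0$, and $0$ is not rising, a contradiction.
\end{proof}

\subsection{Unknotted and knotted polygons}

\begin{theorem}
\label{thm:polyeight}
For every $m\ge4$ there is a non-empty open set of embedded polygons in
$\R^3$ with $m$ edges and $\N(\gamma)\le8$.
\end{theorem}
\begin{proof}
Let $r=m-3$. Let $\Pi$ have the vertices $z_0,z_1,\dots,z_{r+1},B$ in this
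cyclic order, with levels $0,1,\dots,r+2$. The only peak is $B$.

Suppose that Lemma~\ref{lem:limit} applies to a set $\M$ of five vertices.
Discard $B$ and the vertex of level $h^*$. At least three vertices $z_k$
remain, each with $k<h^*\le r+1$. By (i) and (ii), each of these indices is
rising. This contradicts Lemma~\ref{lem:rising}.

Hence all $(R,\rho)$-lifts with $R$ large and $\rho$ small have at most four
local maxima for every $y$. The embedded ones form a non-empty open set.
\end{proof}

\begin{theorem}
\label{thm:polyten}
For every $m\ge6$ there is a non-empty open set of polygonal trefoils with
$m$ edges and $\N(\gamma)\le10$.
\end{theorem}
\begin{proof}
Let $r=m-6$. Let $\Pi$ have the vertices
\[
z_0,\ \dots,\ z_r,\ X,\ A,\ V,\ Y,\ B
\]
in this cyclic order. Let the levels be $0,1,\dots,r+5$, assigned in the
order
\[
z_0,\ \dots,\ z_r,\ V,\ X,\ A,\ Y,\ B .
\]
The peaks are $A$ and $B$. We call $z_0,\dots,z_r$ the inner vertices and
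the other five the outer vertices.

\begin{enumerate}
\item
The knot type:
Central projection from the origin onto the plane $x_1=10$ takes the lift
with $e'=e$ onto $\Pi$. Over the point $(1-\lambda)v+\lambda w$ of an edge,
the first coordinate of the lift satisfies
\[
10/x_1=(1-\lambda)R^{-h(v)}+\lambda R^{-h(w)}.
\]
So for large $R$, the upper edge at a crossing is the one whose lower
endpoint has the greater level.

If $r>0$, the edge $z_0z_1$ crosses $XA$ close to $X$ and forms a small
kink, which we remove. There are three other crossings. The edge $XA$
passes over $VY$ at $(1,0)$. The edge $YB$ passes over $XA$ at $(3/2,0)$.
The edge $VY$ passes over $Bz_0$ at $(1,-1)$. Number them $1,2,3$.
Starting from $X$, we meet them in the order $1,2,3,1,2,3$, passing
alternately over and under. This is the standard diagram of the trefoil.
For fixed large $R$ and small $\rho$, every lift is therefore a trefoil.

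\item
Reduction to two cases:
Suppose that Lemma~\ref{lem:limit} applies to a set $\M$ of six vertices.
If $z_k\in\M$ is inner and $k<h^*$, then $k$ is rising. By
Lemma~\ref{lem:rising}, $\M$ has at most three inner vertices. Thus it
contains an outer vertex that is not a peak, and $h^*>r$. Hence $\M$ has at
most two inner vertices.

If $V\notin\M$, then $\M$ consists of $X,A,Y,B$ and two inner vertices.

If $V\in\M$, then $\ell(A)\ge0$ and $\ell(Y)\ge0$ by (i). A rising index
$k\ge1$ would make $\ell$ nonnegative at the vertices of the triangle in
\eqref{eq:triangle} and nonpositive at an interior point. This would force
$\ell\equiv0$. So $z_0$ is the only possible inner vertex of $\M$, and $\M$
contains all five outer vertices.

\item
The contradiction:
In both cases $X,A,Y\in\M$, and $h^*=h(Y)$. Applying (i) to $X$ and $Y$,
and (ii) to $X$ and $A$, we get
\[
\ell(A)=0,\qquad \ell(X)\le0,\qquad \ell(B)\ge0 .
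\]
Write $\ell(x_1,x_2)=a(x_1-6)+bx_2$. Then $a\ge0$ and $b\le-4a$.
Since $\ell\not\equiv0$, we have $b<0$. Therefore
\[
\ell(Y)<0,\qquad \ell(z_k)<0\quad(1\le k\le r).
\]
The first inequality rules out $V\in\M$, by (i). An inner vertex
$z_k\in\M$ must have $\ell(z_{k+1})\ge0$, so the second inequality leaves
only $k=r$. Thus $\M$ cannot have two inner vertices, and the other case is
ruled out as well.
\end{enumerate}

\noindent
Hence all $(R,\rho)$-lifts with $R$ large and $\rho$ small have at most five
local maxima for every $y$.
\end{proof}

By the lower bounds of Panina and Siersma~\cite{PS}, the generic polygons
in Theorem~\ref{thm:polyeight} have $\N=8$, and those in
Theorem~\ref{thm:polyten} have $\N=10$. A knotted polygon has at least six
edges. So both of their bounds are exact for every possible number of
edges, which answers their second question.

\begin{remark}
We have not determined $\nu(K)$ for all knots. For the figure-eight knot,
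for instance, our results give only $8\le\nu\le12$. By \eqref{eq:sb} and
Theorem~\ref{thm:kuiper}, every nontrivial knot satisfies
$\nu(K)\ge2b(K)+2$. Corollary~\ref{cor:torus} shows that equality holds for
$T(b,b+1)$. By Theorem~\ref{thm:eight}, this is the only case of equality
when $b=2$. We do not know whether the same is true for $b\ge3$.
\end{remark}

\end{document}
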